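# Sharp modulation space norms for all quadratic semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a complex quadratic form on $\mathbb R^{2d}$ with $\operatorname{Re}q\le0$. We determine the norm of $e^{tq^w}:M^p\to M^r$ up to constants independent of $t$, for every such $q$, all $0<p,r\le\infty$ and all $t>0$. Nothing is assumed about the singular space or the Jordan form of the Hamilton map. For $p\le r$ the norm is comparable to $e^{-\Gamma t}(1+t)^{-\Theta}$, with explicit $\Gamma$ and $\Theta$. We also prove two-sided Gaussian bounds for the Gabor matrix. The main tool is a two-sided norm formula that is uniform over all Gaussian operators.

## 1. Introduction

### 1.1 Setting

Write $q(X)=X\cdot QX$, where $X=(x,\xi)\in\mathbb R^{2d}$ and $Q$ is complex symmetric. We always assume $R:=-\operatorname{Re}Q\ge0$. The dot product is bilinear, and a star on a matrix denotes the conjugate transpose. Put
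$$J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad \sigma(X,Y)=JX\cdot Y,\qquad F=JQ,\qquad T_t=e^{tq^w},$$
where $q^w$ is the Weyl quantization of $q$. Let
$$S_k=\{X\in\mathbb R^{2d}: R(\operatorname{Im}F)^jX=0\text{ for }0\le j<k\}.$$
The *singular space* is $S=S_{2d}=\bigcap_kS_k$. Its symplectic orthogonal is denoted by $S^\sigma$.

Let $g(y)=\pi^{-d/4}e^{-|y|^2/2}$, $\pi(X)f(y)=e^{i\xi\cdot y}f(y-x)$ and $Vf(X)=\langle f,\pi(X)g\rangle$. On phase space, $dX$ denotes $(2\pi)^{-d}$ times Lebesgue measure. The modulation space $M^p$ consists of the tempered distributions with $\|f\|_p:=\|Vf\|_{L^p}<\infty$. In particular $M^2=L^2$ isometrically. We write $\|T\|_{p\to r}$ for the (quasi-)norm of $T:M^p\to M^r$.

### 1.2 Previous results

*On $L^2$.* Hitrik and Pravda-Starov [HP] proved exponential decay when $S$ is symplectic and $S\ne\mathbb R^{2d}$. For $S=\{0\}$ the optimal rate follows from [OPP]. White [Wh] obtained the same rate between Lebesgue spaces.

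*The unitary case.* For $\operatorname{Re}q=0$, Cauli, Nicola and Tabacco [CaNT] proved the sharp $M^1\to M^\infty$ estimate. Cordero, Nicola and Trapasso [CNT] bounded the Gabor matrix and the $M^p$ norm.

*The dissipative case.* The Hermite semigroup is treated in [B+]. Trapasso [T, Theorem 1.2] assumes that $S$ is symplectic, of dimension $2k$, and that $F$ is diagonalizable on $S^\sigma$. His bound is
$$\|T_t\|_{p\to p}\lesssim e^{-\mu t}\big(s_1(t)\cdots s_k(t)\big)^{|1/p-1/2|},\qquad1\le p\le\infty. \tag{1}$$
Here $\mu$ is defined below, and the $s_j(t)$ are the $k$ largest singular values of $e^{2t\operatorname{Im}F}|_S$. For $S=\{0\}$, diagonalizable $F$ and Schwartz windows $\phi,\psi$, [T, Theorem 1.1] states that
$$|\langle T_t\pi(X)\phi,\pi(Y)\psi\rangle|\le C_Ne^{-\mu t}(1+|X-Y|)^{-N},\qquad t\ge0. \tag{2}$$

*Later work.* Giacchi, Rodino and Tramontana [GRT] use a polar decomposition in the metaplectic semigroup to prove boundedness and upper norm estimates on modulation spaces, including weighted ones. For $d=1$, Sang and Zhao [SZ] characterize boundedness and compactness of Gaussian integral operators between Fock spaces, for all exponents.

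To my knowledge, the order of magnitude of $\|T_t\|_{p\to r}$ for general $q$ has not been determined before, even for $p=r$.

### 1.3 New results

For an endomorphism $G$ of a finite-dimensional complex space, put
$$\gamma_\pm(G)=\sum_\lambda(\pm\operatorname{Im}\lambda)_+,$$
summing over the eigenvalues with algebraic multiplicity. Let $\mathcal J(G)$ be the list of sizes of the Jordan blocks of $G$ with *real* eigenvalue.

The complexifications of $S$ and $S^\sigma$ are invariant under $F$ (see §4). Let $F_\sigma$ be the restriction of $F$ to $S^\sigma_{\mathbb C}$. Let $F_Z$ be the map induced on the complexification of the symplectic space
$$Z=S^\sigma/(S\cap S^\sigma).$$
Define
$$\mu=\gamma_+(F_Z),\qquad\mu_\pm=\gamma_\pm(F_\sigma),\qquad\gamma=\gamma_+(F),$$
$$\kappa=\frac14\sum_{m\in\mathcal J(F_\sigma)}m^2,\qquad\nu=\frac12\sum_{m\in\mathcal J(F)}\Big\lfloor\frac{m^2}4\Big\rfloor .$$
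Throughout the paper,
$$a=(1-1/p)_+,\qquad b=1/r .$$

**Theorem 1.** *Let $\operatorname{Re}q\le0$. The constants below depend only on $q,p,r$.*

*(a) If $0<p\le r\le\infty$, then*
$$\|T_t\|_{p\to r}\asymp e^{-\Gamma t}(1+t)^{-\Theta}\qquad(t\ge0),$$
*where*
$$\Gamma=2\min(a,b)\,\mu+2(b-a)_+\,\mu_++2(a-b)_+\,\mu_-+\big(1-2\max(a,b)\big)\gamma,$$
$$\Theta=2|a-b|\,\kappa+\big(1-2\max(a,b)\big)\nu .$$

*(b) Let $0<r<p\le\infty$. If $S\ne\{0\}$, then $\|T_t\|_{p\to r}=\infty$ for all $t>0$. If $S=\{0\}$, then, with $d_q=\sum_{k\ge0}(2k+1)\dim(S_k/S_{k+1})$,*
$$\|T_t\|_{p\to r}\asymp e^{-\mu t}\min(t,1)^{-\frac{d_q}2\left(\frac1r-\frac1p\right)}\qquad(t>0).$$

**Corollary 2.**

*(i) For $1\le p\le\infty$, with the sign $+$ if $p\le2$ and $-$ if $p\ge2$,*
$$\|T_t\|_{p\to p}\asymp e^{-\mu t}\Big(e^{(\gamma+\mu-2\mu_\pm)t}(1+t)^{\nu-2\kappa}\Big)^{|2/p-1|}.$$

*(ii) If $S^\sigma\subset S$, then $\|T_t\|_{L^2\to L^2}=1$ for all $t$. Otherwise $\mu>0$ and $\|T_t\|_{L^2\to L^2}\asymp e^{-\mu t}$.*

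*(iii) If $S$ is symplectic, the two sides of (1) are comparable for all $0<p\le\infty$, whether or not $F$ is diagonalizable on $S^\sigma$.*

Thus both hypotheses of (1) are removed, and every upper bound has a matching lower bound.

To describe the Gabor matrix, put
$$K_t=e^{2itF},\qquad H_t=e^{-2t\operatorname{Im}F},\qquad W_t=4\int_0^tK_s^*RK_s\,ds,\qquad W_t[U]=U^*W_tU.$$
For $X,Y\in\mathbb R^{2d}$ define
$$\Delta_t(Y,X)=\min_{U\in\mathbb C^{2d}}\big(|X-U|^2+|Y-K_tU|^2+W_t[U]\big).$$

**Theorem 3.** *Let $\operatorname{Re}q\le0$ and $c_t=|\langle T_tg,g\rangle|$.*

*(a) We have $c_t\asymp e^{-\gamma t}(1+t)^{-\nu}$ and*
$$c_te^{-\Delta_t(Y,X)/2}\le|\langle T_t\pi(X)g,\pi(Y)g\rangle|\le c_te^{-\Delta_t(Y,X)/4}.$$
*For $\phi,\psi\in\mathcal S$ and $N\ge0$ there is $C$, independent of $q$ and $t$, such that*
$$|\langle T_t\pi(X)\phi,\pi(Y)\psi\rangle|\le Cc_t(1+\Delta_t(Y,X))^{-N}.$$

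*(b) Fix $t_0>0$. Uniformly for $0\le t\le t_0$,*
$$\Delta_t(Y,X)\asymp|Y-H_tX|^2+W_t[X].$$
*If $S=\{0\}$, then $\Delta_t(Y,X)\asymp|X|^2+|Y|^2$ uniformly for $t\ge t_0$.*

*(c) Let $S=\{0\}$. If $R$ is positive definite, then (2) holds. Otherwise (2) fails as $t\to0$, for $\phi=\psi=g$ and every $N>0$.*

For $S=\{0\}$ and $t\ge t_0$, this strengthens (2) to decay in both variables, without diagonalizability.

Part (c) shows that (2), as stated in the arXiv version of [T], needs a correction at small times. For example, $q=-x^2-2i\xi^2$ satisfies its hypotheses and has degenerate $R$. The proof in [T] changes variables by a complex matrix in a real integral. The estimate becomes true if $X-Y$ is replaced by $H_tX-Y$ for $t\le1$. The bound (1) remains valid by Corollary 2. We use no result of [T].

Theorem 1(a) rests on the following formula. Gaussian operators are defined in §2. They include all finite products of operators $e^{tq^w}$.

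**Theorem 4.** *For a Gaussian operator $T$ put*
$$n=\|T\|_{2\to2},\qquad n_+=\|Tg\|_2,\qquad n_-=\|T^*g\|_2,\qquad c=|\langle Tg,g\rangle|.$$
*For $0<p\le r\le\infty$, with constants depending only on $d,p,r$,*
$$\|T\|_{p\to r}\asymp n^{2\min(a,b)}\,n_+^{2(b-a)_+}\,n_-^{2(a-b)_+}\,c^{1-2\max(a,b)} .$$

**Examples** (with $d=2$).

1. Let $q=-\xi_1^2+i\xi_1\xi_2$. Then $S=\{\xi_1=0\}$, the space $S^\sigma$ is a line, and $F$ is nilpotent with two blocks of size 2. So $\kappa=\frac14$, $\nu=1$, and $\|T_t\|_{p\to p}\asymp(1+t)^{|1/p-1/2|}$ for $p\ge1$. Without the damping term $-\xi_1^2$, the exponent is twice as large.

2. For the Kolmogorov operator, $q=-\xi_1^2-ix_1\xi_2$ and $S=S^\sigma=\{\xi=0\}$. The maps $F$ and $F_\sigma$ are single nilpotent blocks of sizes 4 and 2. So $\kappa=1$, $\nu=2$, and $\|T_t\|_{p\to r}\asymp(1+t)^{-2(1/p-1/r)}$ for $1\le p\le r$.

### 1.4 Standard facts used

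**(F1)** [Gr] We have $V^*V=I$, and $V^*:L^p\to M^p$ is bounded for $1\le p\le\infty$. The dual of $M^1$ is $M^\infty$. If $\phi\in\mathcal S$, then $V\phi$ decreases rapidly.

**(F2)** [Fo, Gr] The Bargmann transform identifies $L^2$ with the space of entire functions in $L^2(\mathbb C^d,\pi^{-d}e^{-|z|^2})$. We make this identification. Then $g=1$, and the operators $(x_j+\partial_{x_j})/\sqrt2$ and $(x_j-\partial_{x_j})/\sqrt2$ become $\partial_{z_j}$ and $z_j$. With $e_\omega(z)=e^{\omega\cdot z}$, we have $f(z)=\langle f,e_{\bar z}\rangle$, and this defines an entire function for every $f\in\mathcal S'$. Up to a phase,
$$\pi(X)g=e^{-|\omega_X|^2/2}e_{\omega_X},\qquad\omega_X=(x+i\xi)/\sqrt2 .$$

**(F3)** [Hö, Wa] The operators $T_t$ form a contraction semigroup on $L^2$, with $T_t^*=e^{t\bar q^w}$. They restrict to a strongly continuous semigroup on $\mathcal S$.

## 2. Gaussian operators and the proof of Theorem 4

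For a bounded operator $T$ on $L^2$, let $k_T(z,\omega)=(Te_\omega)(z)$. Call $T$ *Gaussian* if
$$k_T(\zeta)=k_T(0)\exp(\tfrac12\zeta\cdot\mathcal M\zeta),\qquad\zeta=(z,\omega),$$
with $k_T(0)\ne0$ and $\mathcal M$ symmetric.

The adjoint of a Gaussian operator is Gaussian. So is a product of two, because
$$k_{TT'}(z,\omega)=\langle T'e_\omega,T^*e_{\bar z}\rangle=\pi^{-d}\int_{\mathbb C^d}k_T(z,\bar u)k_{T'}(u,\omega)e^{-|u|^2}du$$
is an absolutely convergent Gaussian integral.

By (F2), the Gabor matrix $G_T(Y,X)=\langle T\pi(X)g,\pi(Y)g\rangle$ satisfies
$$|G_T(Y,X)|=c\,e^{-D(Y,X)/2},\qquad D=|\zeta|^2-\operatorname{Re}(\zeta\cdot\mathcal M\zeta),\qquad\zeta=(\bar\omega_Y,\omega_X). \tag{3}$$
The real quadratic form $D$ is nonnegative because $G_T$ is bounded. The form $D(\cdot,0)$ is positive definite because $Tg\in L^2$. Completing the square gives $D(Y,X)\ge D(Y-LX,0)$ for a linear map $L$. Hence, for $0<s\le\infty$,
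$$\|G_T(\cdot,X)\|_{L^s}\le\|Tg\|_s,\qquad\|G_T(Y,\cdot)\|_{L^s}\le\|T^*g\|_s. \tag{4}$$
The second inequality is the first one applied to $T^*$.

If $u$ is the image of $g$ under a Gaussian operator, then $|Vu|$ is a centered Gaussian with maximum $|\langle u,g\rangle|$. Scaling gives
$$\|u\|_s=(2/s)^{d/s}\,\|u\|_2\,\rho(u)^{1-2/s},\qquad\rho(u):=\frac{|\langle u,g\rangle|}{\|u\|_2}, \tag{5}$$
where the constant is $1$ for $s=\infty$.

By (4), $T$ and $T^*$ are bounded on $M^1$. So $T$ extends to $M^\infty$ by duality, and
$$VTf(Y)=\int G_T(Y,X)Vf(X)\,dX .$$
For $1\le p,r\le\infty$, (F1) shows that $\|T\|_{p\to r}$ is comparable to the $L^p\to L^r$ norm of the integral operator $VTV^*$, whose kernel is $G_T$. In this range we may therefore use Riesz–Thorin interpolation and the duality $\|T\|_{p\to r}\asymp\|T^*\|_{r'\to p'}$.

For $0<s\le1$ we also have
$$|VTf(Y)|^s\le C_{d,s}\int|G_T(Y,X)|^s|Vf(X)|^s\,dX. \tag{6}$$
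Indeed, $|G_T(Y,X)Vf(X)|=\varphi(\bar\omega_X)$, where $\varphi(\omega)=|\Psi(\omega)|e^{-|\omega|^2}$ and $\Psi$ is the product of the entire functions $f$ and $T^*\pi(Y)g$. The sub-mean value inequality for $u\mapsto|\Psi(\omega+u)e^{-2u\cdot\bar\omega}|^s$ on the unit ball gives $\|\varphi\|_{L^\infty}\lesssim\|\varphi\|_{L^s}$. Therefore $\|\varphi\|_{L^1}\lesssim\|\varphi\|_{L^s}$, which proves (6). The same argument gives the usual inclusion $M^p\subset M^\infty$ for all $p>0$.

**Proof of Theorem 4.** All constants in this proof depend only on $d,p,r$.

*Step 1: $p\le1$.* Apply (6) with $s=p$, Minkowski's inequality in $L^{r/p}$, and (4). This gives $\|Tf\|_r\lesssim\|Tg\|_r\|f\|_p$. Testing on $f=g$ and using (5), we get
$$\|T\|_{p\to r}\asymp\|Tg\|_r\asymp n_+^{2b}c^{1-2b}. \tag{7}$$
This is the assertion when $a=0$.

In particular $\|T\|_{1\to1}\asymp n_+^2/c$, and by duality $\|T\|_{\infty\to\infty}\asymp n_-^2/c$. Interpolating, every Gaussian operator satisfies
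$$n\le C_d\,\frac{n_+n_-}{c}. \tag{8}$$

*Step 2: the upper bound for $p>1$ and $a\le b$.* Here $a\le b\le1-a$. If $a=\frac12$, then $p=r=2$ and there is nothing to prove. Otherwise define $s\in[1,\infty]$ by $1/s=(b-a)/(1-2a)$. Interpolate between the pairs $(2,2)$ and $(1,s)$, with weights $2a$ and $1-2a$. By (7),
$$\|T\|_{p\to r}\lesssim n^{2a}\big(n_+^{2/s}c^{1-2/s}\big)^{1-2a}=n^{2a}n_+^{2(b-a)}c^{1-2b}.$$

*Step 3: the matching lower bound.* We test on $f=Pg$, where $P=T^*T$. Put $h_j=\langle P^jg,g\rangle$, so that $h_1=n_+^2$. Apply (8) to the Gaussian operator $P$, then the Cauchy–Schwarz inequality, then $P\le n^2$:
$$n^2\lesssim\frac{h_2}{h_1}\le\frac{h_3}{h_2}\le n^2 .$$
Thus $h_2\asymp n^2n_+^2$ and $h_3\asymp n^4n_+^2$. Since $\|f\|_2^2=h_2$ and $\langle f,g\rangle=h_1$, formula (5) gives
$$\|f\|_p\asymp n^{2-2a}n_+^{2a}. \tag{9}$$

Let $u=Tg$ and $v=Tf$. Then
$$\|u\|_2=n_+,\qquad\|v\|_2=h_3^{1/2}\asymp n^2n_+,\qquad\langle v,u\rangle=h_2\asymp\|u\|_2\|v\|_2 .$$
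On the other hand, (5) gives
$$|\langle v,u\rangle|\le\|v\|_1\|u\|_\infty=2^d\|u\|_2\|v\|_2\,\frac{\rho(u)}{\rho(v)}.$$
Hence $\rho(v)\lesssim\rho(u)$. Exchanging $u$ and $v$ gives $\rho(v)\asymp\rho(u)$. By (5) again,
$$\|Tf\|_r\asymp n^2\|u\|_r\asymp n^2n_+^{2b}c^{1-2b}.$$
Dividing by (9) gives the lower bound.

*Step 4: $a>b$.* Now $1<p\le r$. Replacing $(T,p,r)$ by $(T^*,r',p')$ exchanges $a$ with $b$, and $n_+$ with $n_-$. The assertion follows from Steps 1–3 by duality. ∎

## 3. The four quantities in terms of the classical flow

Let $E=-iJ$, so that $E=E^*=E^{-1}$. Since $E(2iF)=-2Q$, we have
$$(2iF)^*E+E(2iF)=4R,\qquad E(2iF)^*E=2i\bar F.$$
Consequently
$$K_t^*EK_t=E+W_t,\qquad e^{2it\bar F}=EK_t^*E. \tag{10}$$

For $U=(y,\eta)\in\mathbb C^{2d}$ we use the unitary coordinates
$$\alpha=(y-i\eta)/\sqrt2,\qquad\beta=(y+i\eta)/\sqrt2.$$
Then $U^*EU=|\alpha|^2-|\beta|^2$, and a real vector $X$ has coordinates $(\bar\omega_X,\omega_X)$. Put
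$$L_U=y\cdot\partial_x-i\eta\cdot x=\alpha\cdot\partial_z-\beta\cdot z .$$
The Poisson bracket formula for commutators gives $[q^w,L_U]=L_{2iFU}$. For $f\in\mathcal S$, (F3) then shows that $s\mapsto T_{t-s}L_{K_sU}T_sf$ has derivative zero. Hence
$$T_tL_U=L_{K_tU}T_t\quad\text{on }\mathcal S. \tag{11}$$

The kernel formula in the next lemma belongs to the classical theory of the oscillator semigroup [Ho, Fo, Ne]. The passage from $K$ to $\mathcal M$ is the Potapov–Ginzburg transform. We include a proof to fix the normalization.

**Lemma 5.** *Let $T=e^{t_lq_l^w}\cdots e^{t_1q_1^w}$ with $t_j\ge0$ and $\operatorname{Re}q_j\le0$, and let $K=e^{2it_lF_l}\cdots e^{2it_1F_1}$. Write $(\alpha,\beta)$ and $(\alpha',\beta')$ for the coordinates of $U$ and $KU$. Then the map $\Pi:U\mapsto(\alpha',\beta)$ is invertible, and $T$ is Gaussian, with*
$$\mathcal M\Pi U=(\beta',\alpha),\qquad\|\mathcal M\|\le1 .$$
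*Moreover,*
$$1\le|\langle Tg,g\rangle|\,\det(I+K^*K)^{1/4}\le2^{d/2}. \tag{12}$$

*Proof.* By (10), $K^*EK\ge E$. In coordinates,
$$(|\alpha'|^2+|\beta|^2)-(|\beta'|^2+|\alpha|^2)=U^*(K^*EK-E)U\ge0. \tag{13}$$
So $\Pi$ is injective, and $\mathcal M\Pi U=(\beta',\alpha)$ defines a contraction $\mathcal M$.

By (11), $TL_Ue_\omega=L_{KU}Te_\omega$. This reads
$$(\alpha'\cdot\partial_z+\beta\cdot\partial_\omega)k_T=(\beta'\cdot z+\alpha\cdot\omega)k_T,$$
that is, $\nabla k_T=(\mathcal M^{\mathsf T}\zeta)k_T$. Integration along rays gives $k_T=k_T(0)e^{\zeta\cdot\mathcal M\zeta/2}$. If $k_T(0)\ne0$, differentiating this formula shows that $\mathcal M$ is symmetric.

Let $\Phi$ be the block $\alpha\mapsto\alpha'$ of $K$. We claim that
$$k_T(0)^2\det\Phi=1. \tag{14}$$
This holds for the empty product. We argue by induction on $l$, differentiating in $t=t_l$. The Weyl quantization of a product of two linear forms is their symmetrized product, so
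$$q_l^w=\tfrac12\partial_z\cdot B_1\partial_z+z\cdot B_2\partial_z+\tfrac12\operatorname{tr}B_2+\tfrac12z\cdot B_3z$$
with $B_1,B_3$ symmetric. Computing $[q_l^w,L_U]$ shows that the $\alpha$-coordinate of $2iF_lU$ is $-B_2^{\mathsf T}\alpha-B_1\beta$.

As long as $k_T(0)\ne0$, we have $Tg=k_T(0)e^{z\cdot Az/2}$, where $A$ is the upper left block of $\mathcal M$. Also $K(\alpha,0)=(\Phi\alpha,A\Phi\alpha)$. Therefore
$$\frac d{dt}k_T(0)=(q_l^wTg)(0)=\tfrac12\operatorname{tr}(B_1A+B_2)\,k_T(0),\qquad\frac{d\Phi}{dt}=-(B_2^{\mathsf T}+B_1A)\Phi .$$
So $k_T(0)^2\det\Phi$ stays equal to $1$. By continuity $k_T(0)$ cannot have a first zero. This proves (14).

Finally, $\det\Pi=\det\Phi$ in the coordinates $(\alpha,\beta)$, and
$$|U|^2+|KU|^2=|\Pi U|^2+|\mathcal M\Pi U|^2.$$
Thus $\Pi^*\Pi\le I+K^*K\le2\Pi^*\Pi$. Taking determinants and using (14) gives (12). ∎

**Lemma 6.** *With constants depending only on $d$,*
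$$c_t\asymp\det(I+K_t^*K_t)^{-1/4},\qquad\|T_tg\|_2\asymp\det(I+W_t)^{-1/4}. \tag{15}$$
*Moreover,*
$$\|T_t\|_{2\to2}=\prod_\lambda\max(1,|\lambda|)^{-1/4}, \tag{16}$$
*where $\lambda$ runs over the eigenvalues of $e^{2it\bar F}e^{2itF}$, with multiplicity.*

Formula (16) is a form of the known norm formula for Gaussian operators; see [Ne, Vi]. We derive it from (8), so that all degenerate cases are covered.

*Proof.* The first estimate is (12). Next apply Lemma 5 to $P=T_t^*T_t$. By (10), its matrix is
$$K=e^{2it\bar F}K_t=E(E+W_t),$$
so $K^*K=(E+W_t)^2$. The ordered eigenvalues of $E+W_t$ and of $W_t\ge0$ differ by at most $1$. Hence $\det(I+K^*K)\asymp\det(I+W_t)^2$. Since $\langle Pg,g\rangle=\|T_tg\|_2^2$, the second estimate follows.

Let $h_j=\langle P^jg,g\rangle$. Apply (12) to $P^j$ and use the identity $\det(I+B^*B)=\sum_k\|\wedge^kB\|_{HS}^2$. The spectral radius formula gives
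$$\lim_{j\to\infty}h_j^{1/j}=\ell:=\prod_\lambda\max(1,|\lambda|)^{-1/2}.$$
Clearly $\ell\le\|P\|$. Conversely, (8) applied to $P^j$ gives $\|P\|^j\le C_dh_{2j}/h_j$, so $\|P\|\le\ell$. This proves (16). ∎

## 4. Proof of Theorem 1(a) and Corollary 2

**Lemma 7.** *Let $G$ be a square matrix. Put $\tau=\sum_\lambda(\operatorname{Re}\lambda)_+$, summed over its eigenvalues with multiplicity. Let $m$ run over the sizes of its Jordan blocks with $\operatorname{Re}\lambda=0$. Then, for $t\ge1$,*
$$\det(I+e^{tG^*}e^{tG})\asymp e^{2\tau t}\,t^{2\sum\lfloor m^2/4\rfloor},\qquad\det\int_0^te^{sG^*}e^{sG}ds\asymp e^{2\tau t}\,t^{\sum m^2}.$$

*Proof.* These are the determinants of the Hermitian forms $|U|^2+|e^{tG}U|^2$ and $\int_0^t|e^{sG}U|^2ds$. Uniformly comparable positive forms have comparable determinants. We may therefore change the Hermitian norm so that a Jordan basis is orthonormal. It then suffices to treat one block, of size $m$ and eigenvalue $\lambda$.

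If $\operatorname{Re}\lambda<0$, both forms are comparable to $|U|^2$. If $\operatorname{Re}\lambda>0$, both are comparable to $|e^{tG}U|^2$, whose determinant is $e^{2mt\operatorname{Re}\lambda}$.

If $\operatorname{Re}\lambda=0$, we may take $\lambda=0$. Then $(e^{tG})_{ij}=t^{j-i}/(j-i)!$ for $j\ge i$, and the other entries vanish.

The first determinant is the sum of the squared moduli of all minors of $e^{tG}$, including the empty one. Each $k\times k$ minor is a monomial in $t$ of degree at most $k(m-k)$. The upper right minor attains this degree. Indeed, at $t=1$ its entries are
$$(j-1)(j-2)\cdots(j-i+1)/(j-1)!,$$
so it is a nonzero multiple of a Vandermonde determinant. Since $\max_kk(m-k)=\lfloor m^2/4\rfloor$, the first estimate follows.

For the second, write $e^{sG}U=(u(s),u'(s),\dots,u^{(m-1)}(s))$ with $u(s)=\sum_jU_js^{j-1}/(j-1)!$. By scaling and equivalence of norms on polynomials of degree less than $m$, for $t\ge1$,
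$$\int_0^t|e^{sG}U|^2ds\asymp\int_0^t|u(s)|^2ds\asymp\sum_{j=1}^mt^{2j-1}|U_j|^2 .$$
The last form has determinant $t^{m^2}$. ∎

**The singular space.** The space $S$ is invariant under $\operatorname{Im}F$ and is annihilated by $\operatorname{Re}F=-JR$. Both maps are skew with respect to $\sigma$. So $S^\sigma$ is invariant under both, and it contains the range of $\operatorname{Re}F$. Skewness also shows that the spectrum of any Hamilton map is symmetric under $\lambda\mapsto-\lambda$, with multiplicities.

For $t>0$,
$$\ker W_t=S_{\mathbb C}. \tag{17}$$
Indeed, $W_t[U]=0$ if and only if $RF^jU=0$ for all $j$. By induction on $j$, this is equivalent to $R(\operatorname{Im}F)^jU=0$ for all $j$.

If $FU=\lambda U$ with $\lambda$ real, then (10) gives $W_t[U]=0$. Hence $F$ has no real eigenvalue when $S=\{0\}$, as is known from [HP].

**Proposition 8.** *For $t\ge0$,*
$$c_t\asymp e^{-\gamma t}(1+t)^{-\nu},\qquad\|T_t\|_{2\to2}\asymp e^{-\mu t},$$
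$$\|T_tg\|_2\asymp e^{-\mu_+t}(1+t)^{-\kappa},\qquad\|T_t^*g\|_2\asymp e^{-\mu_-t}(1+t)^{-\kappa}.$$

*Proof.* All four quantities lie between $c_t$ and $1$, so by (15) they are comparable to $1$ for $t\le1$. Let $t\ge1$.

*The quantity $c_t$.* Combine (15) with Lemma 7 for $G=2iF$. Here $\tau=2\gamma_-(F)=2\gamma$.

*The norms of $T_tg$ and $T_t^*g$.* Let $\tilde U$ be the class of $U$ in $\mathbb C^{2d}/S_{\mathbb C}$, and let $\tilde F$ be the map induced by $F$. We claim that
$$W_t[U]\asymp\int_0^t|e^{2is\tilde F}\tilde U|^2ds. \tag{18}$$
The upper bound holds because $R$ vanishes on $S_{\mathbb C}$. For the lower bound, divide $[0,t]$ into intervals $[s_0,s_1]$ of length between 1 and 2. By (17), each interval contributes to $W_t[U]$ at least
$$W_1[K_{s_0}U]\gtrsim|e^{2is_0\tilde F}\tilde U|^2\gtrsim\int_{s_0}^{s_1}|e^{2is\tilde F}\tilde U|^2ds .$$
This proves (18).

On the quotient, $W_t\ge W_1>0$. So $\det(I+W_t)$ is comparable to the determinant of the form (18) on the quotient.

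The form $\sigma$ pairs $\mathbb C^{2d}/S_{\mathbb C}$ nondegenerately with $S^\sigma_{\mathbb C}$. Under this pairing $\tilde F$ is the transpose of $-F_\sigma$, so the two maps have the same Jordan form. Lemma 7 with $G=2i\tilde F$ now gives
$$\det(I+W_t)\asymp e^{4\mu_+t}t^{4\kappa}.$$
By (15), this is the estimate for $T_tg$.

Replacing $q$ by $\bar q$ preserves $S$ and conjugates $F_\sigma$. This exchanges $\mu_+$ and $\mu_-$ and preserves $\kappa$, which gives the estimate for $T_t^*g$.

*The $L^2$ norm when $S=\{0\}$.* Here $F_\sigma=F_Z=F$ has no real eigenvalue. So $\mu_\pm=\gamma=\mu>0$ and $\kappa=\nu=0$. The three quantities just estimated are all comparable to $e^{-\mu t}$. Since $n_+\le n\lesssim n_+n_-/c$ by (8), so is $\|T_t\|_{2\to2}$.

*The $L^2$ norm in general.* The flag
$$(S\cap S^\sigma)_{\mathbb C}\subset S^\sigma_{\mathbb C}\subset\mathbb C^{2d}$$
is invariant under $F$ and $\bar F$. The map $F+\bar F$ vanishes on the first space and induces zero on $\mathbb C^{2d}/S^\sigma_{\mathbb C}$. So $e^{2it\bar F}e^{2itF}$ induces the identity on these two spaces. Only the eigenvalues on $Z_{\mathbb C}$ contribute to (16). If $Z=\{0\}$, the norm is $1$ and $\mu=0$.

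Suppose $Z\ne\{0\}$. For $X\in S^\sigma$, the formula
$$q_Z([X])=\sigma([X],F_Z[X])=q(X)$$
defines a quadratic form on $Z$ with Hamilton map $F_Z$ and $\operatorname{Re}q_Z\le0$. Choose symplectic coordinates on $Z$. Applying (16) to $q$ and to $q_Z$ gives
$$\|e^{tq^w}\|_{2\to2}=\|e^{tq_Z^w}\|_{2\to2}.$$
If $[X]$ lies in the singular space of $q_Z$, then $\operatorname{Re}q((\operatorname{Im}F)^jX)=0$ for all $j$. Since $R\ge0$, this forces $X\in S$, so $[X]=0$. The previous case therefore applies to $q_Z$. It gives $\mu>0$ and $\|T_t\|_{2\to2}\asymp e^{-\mu t}$. ∎

**Proof of Theorem 1(a).** The operator $T_t$ is Gaussian by Lemma 5. Insert Proposition 8 into Theorem 4. ∎

**Proof of Corollary 2.** Part (i) is Theorem 1(a) with $p=r$. Part (ii) was shown in the last proof of Proposition 8, since $Z=\{0\}$ exactly when $S^\sigma\subset S$.

For (iii), we have $\mathbb R^{2d}=S\oplus S^\sigma$ and $F_\sigma=F_Z$. Hence $\mu_\pm=\mu$, $\kappa=0$, and $n\asymp n_\pm\asymp e^{-\mu t}$. The singular values of a symplectic matrix come in reciprocal pairs. So Lemma 7, applied to $2\operatorname{Im}F|_S=-2iF|_S$, gives
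$$s_1(t)\cdots s_k(t)\asymp e^{2(\gamma-\mu)t}(1+t)^{2\nu}.$$
Thus $c_t\asymp e^{-\mu t}(s_1\cdots s_k)^{-1/2}$. The four exponents in Theorem 4 sum to $1$, and $2\max(a,b)-1=|2/p-1|$ when $p=r$. This proves (iii). ∎

## 5. Proof of Theorem 3

**(a)** The estimate for $c_t$ is in Proposition 8. Apply Lemma 5 to $T_t$, and put $u=\Pi U$ and $\zeta=(\bar\omega_Y,\omega_X)$. By (10) and (13), the expression minimized in $\Delta_t$ equals
$$|\zeta-u|^2+|\bar\zeta-\mathcal Mu|^2+|u|^2-|\mathcal Mu|^2=2|\zeta|^2+2|u|^2-2\operatorname{Re}\big((\bar\zeta+\mathcal M\zeta)\cdot u\big).$$
Minimizing over $u$ gives
$$\Delta_t=2|\zeta|^2-\tfrac12|\zeta+\Sigma\zeta|^2,\qquad\Sigma\zeta:=\overline{\mathcal M\zeta}.$$
The real-linear map $\Sigma$ is a symmetric contraction. On an eigenspace with eigenvalue $s\in[-1,1]$, the form $D$ of (3) equals $(1-s)|\zeta|^2$, while $\Delta_t$ equals $\frac12(3+s)(1-s)|\zeta|^2$. Hence $D\le\Delta_t\le2D$, and (3) gives the two-sided bound.

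For general windows, the inversion formula in (F1) gives
$$|\langle T_t\pi(X)\phi,\pi(Y)\psi\rangle|\le\iint|G_{T_t}(Y+Y',X+X')|\,|V\phi(X')|\,|V\psi(Y')|\,dX'dY' .$$
The quadratic form $\Delta_t$ is nonnegative, and $\Delta_t(Y',X')\le|X'|^2+|Y'|^2$ (take $U=0$). Therefore
$$1+\Delta_t(Y,X)\le2\big(1+\Delta_t(Y+Y',X+X')\big)\big(1+|X'|^2+|Y'|^2\big).$$
The Gaussian bound and the rapid decrease of $V\phi$ and $V\psi$ complete the proof of (a).

**(b)** For $t\le t_0$ the matrices $K_t$ and $W_t$ are bounded. Taking $U=X$ for the upper bound, and using the triangle inequality for the lower bound, we get
$$\Delta_t(Y,X)\asymp|Y-K_tX|^2+W_t[X].$$
Duhamel's formula gives
$$K_tX-H_tX=-2i\int_0^tH_{t-s}JRK_sX\,ds.$$
By Cauchy–Schwarz, $|K_tX-H_tX|^2\lesssim W_t[X]$. So $K_t$ may be replaced by $H_t$.

Now let $S=\{0\}$ and $t\ge t_0$. By (17),
$$W_t[U]\ge W_{t_0}[U]\gtrsim|U|^2,\qquad W_t[U]\ge W_{t_0}[K_{t-t_0}U]\gtrsim|K_tU|^2 .$$
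Hence $\Delta_t\gtrsim|X|^2+|Y|^2$. The reverse inequality follows by taking $U=0$.

**(c)** Since $S=\{0\}$, we have $c_t\asymp e^{-\mu t}$, and (2) holds for $t\ge1$ by (a) and (b).

If $R>0$ and $t\le1$, then $W_t[X]\gtrsim t|X|^2\gtrsim|H_tX-X|^2$. So $\Delta_t\gtrsim|X-Y|^2$, and (2) holds for all $t$.

Otherwise choose a real $X_0\ne0$ with $RX_0=0$. Then $(\operatorname{Im}F)X_0\ne0$, because $X_0\notin S$. Also $R^{1/2}K_sX_0=O(s)$, so $W_t[X_0]=O(t^3)$. Take $X=t^{-3/2}X_0$ and $Y=H_tX$. By (a) and (b), $|G_{T_t}(Y,X)|\gtrsim1$ as $t\to0$. But $|X-Y|\asymp t^{-1/2}\to\infty$, so (2) fails. ∎

## 6. Proof of Theorem 1(b)

Put $\delta=1/r-1/p>0$ and $\Omega_t=\{X\in\mathbb R^{2d}:W_t[X]\le1\}$. Fix $t_0>0$. We first prove
$$\|T_t\|_{p\to r}\asymp|\Omega_t|^\delta\qquad(0<t\le t_0), \tag{19}$$
where both sides may be infinite.

*Upper bound.* By Theorem 3, there is $\varepsilon>0$ such that
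$$|G_{T_t}(Y,X)|\le e^{-\varepsilon|Y-H_tX|^2-\varepsilon W_t[X]}.$$
Apply (6) with $s=\min(1,r)$. Since $\det H_t=1$, Young's inequality in $L^{r/s}$ and then Hölder's inequality give
$$\|T_tf\|_r\lesssim\|e^{-\varepsilon W_t[\cdot]}Vf\|_{L^r}\le\|e^{-\varepsilon W_t[\cdot]}\|_{L^{1/\delta}}\|f\|_p\asymp|\Omega_t|^\delta\|f\|_p .$$

*Lower bound.* We use random signs, as in Luecking's method for embedding theorems. Let $\Lambda$ be a nonempty finite set of points $\lambda\in\mathbb Z^{2d}$ whose cubes $C_\lambda=\lambda+[0,1)^{2d}$ meet $\Omega_t$. Then $W_t[\lambda]\lesssim1$. Theorem 3 gives
$$|G_{T_t}(Y,\lambda)|\gtrsim1\qquad\text{for }Y\in H_tC_\lambda.$$

Let $f=\sum_{\lambda\in\Lambda}\epsilon_\lambda\pi(\lambda)g$, with independent uniform signs $\epsilon_\lambda$. We have $|Vf(X)|\le\sum_{\lambda\in\Lambda}e^{-|X-\lambda|^2/4}$, and hence $\|f\|_p\lesssim(\#\Lambda)^{1/p}$. For $p\le1$ this follows from subadditivity of $x\mapsto x^p$. For $p\ge1$ it follows from the $L^1$ and $L^\infty$ bounds for the sum.

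For complex numbers $v,w$ we have $\max(|w+v|,|w-v|)\ge|v|$. Conditioning on all signs except $\epsilon_\lambda$, we obtain
$$\mathbb E|VT_tf(Y)|^r\ge\tfrac12|G_{T_t}(Y,\lambda)|^r\gtrsim1\qquad(Y\in H_tC_\lambda).$$
The sets $H_tC_\lambda$ are disjoint and have the volume of the unit cube. So $\mathbb E\|T_tf\|_r^r\gtrsim\#\Lambda$, and therefore $\|T_t\|_{p\to r}\gtrsim(\#\Lambda)^\delta$. The cubes that meet $\Omega_t$ cover it, so taking the supremum over $\Lambda$ proves (19).

*The case $S\ne\{0\}$.* By (17), $|\Omega_t|=\infty$. Since $t_0$ is arbitrary, $\|T_t\|_{p\to r}=\infty$ for all $t>0$.

*The case $S=\{0\}$, $t\le1$.* We use the anisotropic scaling familiar from Kolmogorov operators and from [HPV, AB]. Choose subspaces $N_k$ with $S_k=N_k\oplus S_{k+1}$, so that $\mathbb R^{2d}=\bigoplus_kN_k$. Let $A_t$ act on $N_k$ as multiplication by $t^{-k-1/2}$. Then $\det A_t=t^{-d_q/2}$.

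For $X_k\in N_k$ we have $F^jX_k=(i\operatorname{Im}F)^jX_k$ when $j\le k$. Hence
$$R^{1/2}K_sX_k=\frac{(-2s)^k}{k!}R^{1/2}(\operatorname{Im}F)^kX_k+O(s^{k+1}|X_k|).$$
For $X=\sum_kX_k$ it follows that
$$\lim_{t\to0}W_t[A_tX]=4\int_0^1\Big|\sum_k\frac{(-2s)^k}{k!}R^{1/2}(\operatorname{Im}F)^kX_k\Big|^2ds .$$
If the limit vanishes, then each $X_k$ lies in $N_k\cap S_{k+1}=\{0\}$. So the limit form is positive definite, and $|\Omega_t|\asymp t^{-d_q/2}$ for small $t$. By (17) and continuity, this holds for all $0<t\le1$. Now (19) gives the assertion for $t\le1$.

*The case $S=\{0\}$, $t\ge1$.* Theorem 3 gives $|G_{T_t}(Y,X)|\lesssim e^{-\mu t}e^{-\varepsilon(|X|^2+|Y|^2)}$ for some $\varepsilon>0$. Hence
$$\|T_tf\|_r\lesssim e^{-\mu t}\|f\|_\infty\lesssim e^{-\mu t}\|f\|_p .$$
Conversely, $\|T_tg\|_r\gtrsim\|T_tg\|_\infty=c_t\asymp e^{-\mu t}$. ∎
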